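\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz,url}
\usepackage[margin=1in]{geometry}
\usepackage[labelfont=bf]{caption}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\let\phi=\varphi

\title{A Common Unfolding of the Cube and the Regular Tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the surface of a cube can be cut along a tree, laid flat in one
piece without overlap, and refolded into exactly a regular tetrahedron. The
piece is a closed disk bounded by two segments and two fractal arcs. The same
construction refolds the regular octahedron into a regular tetrahedron. For that
pair, polygonal cuts provably do not suffice: no polygonal net of the regular
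octahedron folds into a regular tetrahedron, a cube, or a regular dodecahedron.
\end{abstract}

\section{Introduction}

A \emph{common unfolding} of two polyhedra is a planar shape that can be
obtained from each of them by cutting the surface along a tree and flattening
it. The cuts may pass through faces. Akiyama, Demaine, and Langerman \cite{ADL}
showed that reversible hinged dissections arise from two nets of one polyhedron,
and pointed to one net of two polyhedra as the dual notion. The best known
question about this dual notion was asked by M.~Demaine in 1998 and by Hurtado
and Pegg in 2000 \cite[Section~25.8.3]{GFA}. Do two different Platonic solids
have a common unfolding? In particular, do the cube and the regular tetrahedron?

The closest approach is due to Shirakawa, Horiyama, and Uehara \cite{SHU}. They
found polygons that fold into a cube and into very nearly regular tetrahedra,
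and conjectured that a fractal limit of such polygons gives an exact solution.
Other positive results allow several rounds of unfolding and refolding
\cite{DDDKUZ,Chung}. On the negative side, Horiyama and Uehara \cite{HU} showed
that no \emph{edge} unfolding of another Platonic solid folds into a regular
tetrahedron. Recently Demaine and Kamata \cite{DK} proved that almost all pairs
of convex polyhedra have no common polygonal unfolding. As they note, their
hypotheses fail for every pair that contains a Platonic solid.

This paper proves three results.
\begin{enumerate}
\item The cube and the regular tetrahedron have a common unfolding, bounded by a
simple closed curve of Hausdorff dimension at most $1.1$
(Theorem~\ref{thm:main}).
\item So do the regular octahedron and the regular tetrahedron
(also Theorem~\ref{thm:main}).
\item The regular octahedron has no common \emph{polygonal} unfolding with the
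regular tetrahedron, the cube, or the regular dodecahedron, however many sides
are allowed (Theorem~\ref{thm:polygon}).
\end{enumerate}
The first result gives an exact fractal solution of the kind predicted in
\cite{SHU}, though we make no claim about the particular limit proposed there.
The second and third together show that the answer for a pair of Platonic solids
can depend on whether the cuts must be polygonal. We do not decide whether some
polygon folds into both the cube and the regular tetrahedron.

Figure~\ref{fig:net} shows the layout, which comes from \cite{SHU}: a belt with
two centrally symmetric rims and two parallel straight ends. The shape of the
tetrahedron depends on the horizontal offset between the rims. The required
offset is irrational, so we refine the rims infinitely often. In the limit, a
rim could touch itself, or could spiral around the point where a straight end is
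attached and so cross that end. We prevent both by using two \emph{different}
rims. The offset then becomes a sum of two continued fractions, and this leaves
enough freedom to control every scale.

\begin{figure}[ht]
\centering
\def\period{-- ++(.5,-.5) -- ++(-1,-1) -- ++(1,-1) -- ++(1,1) -- ++(1,-1)
 -- ++(1,1) -- ++(1,-1) -- ++(1,1) -- ++(-1,1) -- ++(1,1) -- ++(-1,1)
 -- ++(1,1) -- ++(1,-1) -- ++(1,1) -- ++(1,-1) -- ++(1,1) -- ++(1,-1)
 -- ++(-1,-1) -- ++(.5,-.5)}
\begin{tikzpicture}[scale=.22]
\foreach \k in {0,10,20,30}{
  \draw[thick] (5.5+\k,12.5) \period;
  \draw[thick] (-5.5+\k,-2.5) \period;
  \fill (\k,0) circle (.35);
  \fill (\k+10,10) circle (.35);}
\draw[thick] (-5.5,-2.5)--(5.5,12.5) (34.5,-2.5)--(45.5,12.5);
\draw[dashed] (14.5,-2.5)--(25.5,12.5);
\draw[fill=white] (14.5,-2.5) circle (.35);
\draw[fill=white] (25.5,12.5) circle (.35);
\node at (27.6,13.2) {$c$};
\node at (12.4,-3.2) {$c'$};
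\node at (21.4,4.6) {$v$};
\end{tikzpicture}
\caption{The common unfolding of the cube and the regular tetrahedron at coarse
resolution. Black dots become the vertices of the cube. The dashed segment
becomes an edge of the tetrahedron.}
\label{fig:net}
\end{figure}

\section{Zigzag Curves}

We begin with definitions. A \emph{net} of a polyhedral surface $P$ is a closed
topological disk $D\subset\C$ with a continuous map $f\colon D\to P$ having two
properties. The set $T=f(\partial D)$, called the \emph{cut tree}, is a finite
topological tree that contains all vertices of $P$. And $f$ maps the interior of
$D$ bijectively and locally isometrically onto $P\setminus T$. When $D$ is a
polygon, this is the usual definition \cite{DK}.

Until Section~\ref{sec:polygon}, $P$ is the cube or the regular octahedron with
unit edges. We treat both at once, using the following constants.
\[
\begin{array}{l|ccccccc}
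 & n & \kappa & \phi & \lambda & \delta & v & \arg v\\ \hline
\text{cube}\rule{0pt}{15pt} & 4 & \pi/2 & \pi/4 & \sqrt2 & \sqrt{8\sqrt3-9}-3
 & \tfrac12\sqrt{8\sqrt3-9}+\tfrac32 i & \approx53.70^\circ\\[3pt]
\text{octahedron} & 3 & 2\pi/3 & \pi/6 & \sqrt3 & \sqrt{8/3}-2
 & \sqrt{2/3}+2i/\sqrt3 & \approx54.74^\circ
\end{array}
\]
Thus $P$ has $2n$ vertices, each of curvature $\kappa=2\pi/n=\pi-2\phi$. Put
$\zeta=e^{i\phi}$, so that $\lambda=\zeta+\zeta^{-1}$. The number $\delta$ is
irrational, and
\begin{equation}\label{eq:v}
v=e^{i\kappa}+\tfrac12(3+\delta+i\tan\phi),\qquad
n\Im v=\sqrt3\,|v|^2=\operatorname{area}(P).
\end{equation}

We consider directed paths up to translation. We write $AB$ or $A\cdot B$ for
concatenation, and $\zeta A$ for $A$ rotated by $\phi$. Let $\widetilde A$ be
the half-turn image of $A$, traversed backward. Then
$\widetilde{AB}=\widetilde B\widetilde A$. Call $A$ \emph{symmetric} if
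$\widetilde A=A$.

An \emph{expansion} consists of nonzero integers $a_1,a_2,\dots$ (its
\emph{digits}) and reals $s_0,s_1,\dots$ with
\begin{equation}\label{eq:cf}
s_{j-1}=\frac1{\lambda^2(a_j-s_j)},
\end{equation}
such that $|s_j|<1/2$ for all $j$ and $|s_j|\le1/16$ for all large $j$. Up to
scaling, this is a continued fraction of Rosen's type \cite{Rosen}. Define
$p_0=1$ and $p_j=\lambda|s_{j-1}|\,p_{j-1}$, and set
\[
y_j^{\pm}=p_j\bigl(\zeta^{\pm1}/\lambda\pm s_j\bigr)
 =p_j\bigl(\tfrac12\pm s_j\pm\tfrac i2\tan\phi\bigr).
\]
The vectors $y_j^+$ and $y_j^-$ are the up and down steps of a horizontal zigzag
of period $p_j$.

\begin{lemma}\label{lem:curve}
For every expansion there are symmetric paths $Y_j^\pm$, $j\ge0$, with
displacement $y_j^\pm$ and diameter $O(p_j)$, such that
\begin{equation}\label{eq:sub}
Y_{j-1}^{\sigma}=\zeta^{\sigma}\bigl[(Y_j^{-\sigma}Y_j^{\sigma})^{m}\,Y_j^{-\sigma}\bigr],
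\qquad
Y_{j-1}^{-\sigma}=\zeta^{-\sigma}\bigl[(Y_j^{-\sigma}Y_j^{\sigma})^{m-1}\,Y_j^{-\sigma}\bigr],
\end{equation}
where $m=|a_j|$ and $\sigma=\sigma_j$ is the sign of $a_j$. Furthermore,
$Y_0^+Y_0^-=\zeta H\cdot\zeta^{-1}\widetilde H$ for some path $H$.
\end{lemma}

\begin{proof}
We first check that the vectors $y_j^\pm$ are consistent with \eqref{eq:sub}. By
\eqref{eq:cf},
\[
p_j(m-\sigma s_j)=p_{j-1}/\lambda
\qquad\text{and}\qquad p_j/\lambda=\sigma s_{j-1}p_{j-1}.
\]
Using also $1=(\zeta+\zeta^{-1})/\lambda$, we get
\begin{align*}
\zeta^{\sigma}\bigl(mp_j+y_j^{-\sigma}\bigr)
 &=\zeta^{\sigma}p_j(m-\sigma s_j)+p_j/\lambda=y_{j-1}^{\sigma},\\
\zeta^{-\sigma}\bigl((m-1)p_j+y_j^{-\sigma}\bigr)
 &=\zeta^{-\sigma}p_j(m-\sigma s_j)-p_j/\lambda=y_{j-1}^{-\sigma}.
\end{align*}

Now fix $k$, take straight segments for $Y_k^\pm$, and define polygonal paths
$Y_j^\pm$ for $j<k$ by \eqref{eq:sub}, giving equal time to the factors of each
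concatenation. These paths are symmetric, because the bracketed words are
palindromes. Passing from $k$ to $k+1$ replaces each segment by a zigzag of
diameter $O(p_k)$ with the same endpoints. Since $p_k$ eventually decreases
geometrically, the paths converge uniformly as $k\to\infty$. The limits are the
desired $Y_j^\pm$.

Let $M_j$ be the symmetric path in the second bracket of \eqref{eq:sub}. The
first bracket equals both $M_jY_j^{\sigma}Y_j^{-\sigma}$ and
$Y_j^{-\sigma}Y_j^{\sigma}M_j$. So for either sign of $a_j$,
\[
Y_{j-1}^+Y_{j-1}^-=\zeta M_j\cdot\zeta^{\sigma_j}\bigl[Y_j^+Y_j^-\bigr]\cdot\zeta^{-1}M_j .
\]
When we iterate this identity, the middle factor shrinks to a point. This proves
the last claim, with
$H=M_1\cdot\zeta^{\sigma_1}M_2\cdot\zeta^{\sigma_1+\sigma_2}M_3\cdots$.
\end{proof}

Without the rotations, \eqref{eq:sub} is a standard recursion for palindromes in
Sturmian words. The Fibonacci snowflake \cite{BBLM} is a related curve.

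The \emph{zigzag curve} $\Gamma$ of an expansion is the two-way infinite path
$\cdots Y_0^+Y_0^-Y_0^+Y_0^-\cdots$, placed so that a copy of $Y_0^+$ starts at
each integer. It is symmetric about the center of each copy of $Y_0^\pm$. These
centers are the points of $X+\frac12\Z$, where
\begin{equation}\label{eq:X}
X=y_0^++\tfrac12y_0^-=\tfrac34+\tfrac12s_0+\tfrac i4\tan\phi .
\end{equation}
These symmetries will give the gluing for the tetrahedron, and the path $H$ will
give the gluing for~$P$.

\section{Simple Zigzag Curves}

Let $\ell$ be the line through $X$ with direction $v$. This section gives
conditions under which $\Gamma$ is simple and meets $\ell$ only at $X$.

By \eqref{eq:sub}, $\Gamma$ is a concatenation of rotated copies of $Y_j^\pm$,
which we call the \emph{pieces of level $j$}. Each piece splits into an odd
number of \emph{children} of the next level. The \emph{chord} of a piece is the
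segment joining its endpoints. A piece $e^{i\theta}Y_j^{\chi}$ has \emph{type}
$\chi=\pm1$ and \emph{direction} $\theta+\chi\phi$. The chords of its children
form a zigzag whose axis has this direction.

At every level, the directions of consecutive pieces differ by $\pm2\phi$. This
is clear at level $0$ and for children of one parent. For children of different
parents it follows by induction, since all first and last children at a given
level have the same type.

Let $C_j$ be the piece of level $j$ centered at $X$, and let $\chi_j$ be its
type. Let $\psi_j$ be the angle from the axis of the zigzag containing $C_j$ to
$\ell$. Reading off the middle letters in \eqref{eq:sub} gives
\begin{equation}\label{eq:wind}
\chi_0=-1,\quad \chi_j=(-1)^{a_j+1}\chi_{j-1},\qquad
\psi_0=\arg v,\quad\psi_{j+1}=\psi_j-\chi_j\phi .
\end{equation}
Let $\nu_j$ be the integer nearest to $\psi_j/\phi$, so that
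$\nu_{j+1}=\nu_j-\chi_j$. Call the expansion \emph{balanced} if
$0<\nu_j<\pi/\phi$ for all $j$. For the cube, this confines $\psi_j$ to three
values, about $53.7^\circ$, $98.7^\circ$, $143.7^\circ$. For the octahedron
there are five, about $24.7^\circ,54.7^\circ,\dots,144.7^\circ$. So a balanced
expansion has $\sin\psi_j>\tau$ for all $j$, where $\tau=0.59$ for the cube and
$\tau=0.41$ for the octahedron.

Say that $\Gamma$ is \emph{clear at level $j$} if
\begin{enumerate}
\item[(i)] distinct nonconsecutive pieces of level $j$ are disjoint; and
\item[(ii)] all pieces of level $j$ after $C_j$ lie strictly to the right of $\ell$.
\end{enumerate}

\begin{lemma}\label{lem:clear}
Suppose that an expansion is balanced and that $|s_k|\le1/16$ for all $k\ge j$.
Then every piece of level $j$ lies within distance $p_j/20$ of its chord. If
moreover $j=0$ or $\Gamma$ is clear at level $j-1$, then $\Gamma$ is clear at
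level $j$.
\end{lemma}

\begin{proof}
The chords of the level-$k$ children of a piece form a graph over their axis,
inside a strip of width $\frac12p_k\tan\phi$. Hence they lie within that
distance of the chord of their parent. The first claim follows from
\[
\sum_{k>j}\tfrac12p_k\tan\phi\le\frac{\sin\phi}{16-\lambda}\,p_j<\frac{p_j}{20}.
\]
For the rest of the proof, rescale so that $p_j=1$.

For (i), pieces whose parents are distinct and nonconsecutive are disjoint by
hypothesis. For the other pairs it suffices to show that the chords are more
than $1/10$ apart. Each chord advances by at least $7/16$ along the axis of its
zigzag. This handles $j=0$, and also children of one parent.

Now take two consecutive parents, and put their common endpoint at the origin.
Let $Z$ be the zigzag that starts at $0$ with steps
$y_j^{-\sigma},y_j^{\sigma},y_j^{-\sigma},\dots$. Read outward from $0$, the
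chords of the children form initial parts of two rotated copies of $Z$, and the
two rotations differ by $\pi-2\phi=\kappa$. The zigzag $Z$ lies in the sector
between the positive real axis and its first step, whose angle is at most
$\arctan(8/7)<50^\circ$. So the two copies are separated by an angle of more
than $40^\circ$. Of two nonconsecutive chords, one from each copy, at least one
is not a first step, and thus stays at distance at least $7/16$ from $0$. The
two chords are therefore at least $\frac7{16}\sin40^\circ>1/10$ apart.

For (ii), we need only consider the pieces after $C_j$ in its own zigzag, since
any others are covered by the hypothesis. In coordinates centered at $X$ and
aligned with this zigzag, their endpoints have the form $y+k$ or $1-y+k$, where
$y=\frac12y_j^{\chi_j}$ and $k\ge0$ is an integer. The signed distance to the
right of $\ell$ is $d(z)=\Re z\,\sin\psi_j-\Im z\,\cos\psi_j$. We have $d(1)>0$
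and
\begin{align*}
d(y)&=\frac{\sin\psi_{j+1}}{2\lambda}+\frac{\chi_js_j\sin\psi_j}2
  \ge\frac{\tau}{2\lambda}-\frac1{32},\\
d(1-y)&=\sin\psi_j-d(y)\ge\frac{31\tau}{32}-\frac1{2\lambda}.
\end{align*}
These two bounds exceed $0.17$ and $0.21$ for the cube, and $0.08$ and $0.10$
for the octahedron. All four numbers exceed $1/20$, which proves (ii).
\end{proof}

\section{Pairs of Zigzag Curves}

The two rims of our net need expansions whose values $s_0$ add up to $\delta$.
Writing a number as a sum of two restricted continued fractions goes back to
Hall \cite{Hall}. The idea of choosing digits alternately so that they stay
large is due to Shulga \cite{Shulga}; see also Gayfulin and Nesharim \cite{GN}.
Here we must in addition steer the parities of the digits, to keep both
expansions balanced.

\begin{lemma}\label{lem:sum}
There are balanced expansions $(a_j,s_j)$ and $(a_j',s_j')$ with
$s_0+s_0'=\delta$ whose digits begin as follows:
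\[
\begin{array}{lll}
\text{cube:} & (a_1,a_2,a_3)=(-1,2,9),\ \ |a_4|\ge36, & (a_1',a_2',a_3')=(-1,2,14);\\
\text{octahedron:} & a_1=-1,\ \ |a_2|\ge326, & a_1'=-10.
\end{array}
\]
All other digits have absolute value at least $65$.
\end{lemma}

\begin{proof}
Let $J=2$ for the cube and $J=0$ for the octahedron. Interleave the unknowns by
writing
\[
(t_1,t_2,t_3,\dots)=(s_J,s_J',s_{J+1},\dots),\qquad
(b_1,b_2,b_3,\dots)=(a_{J+1},a_{J+1}',a_{J+2},\dots).
\]
With $u_k=1/(\lambda^2t_k)$, equation \eqref{eq:cf} becomes $u_k=b_k-t_{k+2}$.

For the cube, the digits $-1,2$ give $s_0=-\frac25+1/(50(u_1-\frac15))$; put
$\gamma=1/(50\delta+40)$ and $\beta_1=\gamma+\frac15$. For the octahedron,
$s_0=1/(3u_1)$; put $\beta_1=\gamma=1/(3\delta)$. The same formulas give $s_0'$
in terms of $u_2$. In both cases, $s_0+s_0'=\delta$ becomes
$(u_1-\beta_1)(u_2-\beta_1)=\gamma^2$. With $\alpha_1=b_1-\beta_1$ and
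$R_1=-\gamma^2$, this is the case $k=1$ of
\begin{equation}\tag{$E_k$}
(t_{k+2}-\alpha_k)(u_{k+1}-\beta_k)=R_k .
\end{equation}
Given $\alpha_k\ne0$ and the next digit $b_{k+1}$, define
\[
w_{k+1}=\beta_k-\frac{R_k}{\alpha_k},\quad
\alpha_{k+1}=b_{k+1}-w_{k+1},\quad
\beta_{k+1}=\frac1{\lambda^2\alpha_k},\quad
R_{k+1}=\frac{R_k}{(\lambda\alpha_k)^2}.
\]
If $t_{k+2}\ne0$, then $(E_k)$ and $(E_{k+1})$ are equivalent, because both say
that
\[
\alpha_{k+1}-t_{k+3}=\frac{R_k}{\alpha_k}+\frac{R_k}{t_{k+2}-\alpha_k}
=\frac{R_k}{\alpha_k(1-\lambda^2\alpha_ku_{k+2})}.
\]
Note also that $t_{k+2}=0$, $t_{k+3}=\alpha_{k+1}$ solves $(E_k)$. Substituting
backward gives a solution of $s_0+s_0'=\delta$, which we call the \emph{$k$th
truncated solution}.

The prescribed digits $b_1,b_2$ give the following values, rounded.
\[
\begin{array}{l|rrrrrrr}
 & \gamma & \alpha_1 & \alpha_2 & R_2 & w_3 & \beta_3 & R_3\\ \hline
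\text{cube} & 5.36828 & 3.43172 & 0.03404 & -1.2235 & 36.09 & 14.7 & -528\\
\text{octahedron} & -0.90825 & -0.09175 & -0.10102 & -32.663 & -326.97 & -3.3 & -1067
\end{array}
\]
By \eqref{eq:wind}, the prescribed digits respect balance. For the cube, the two
sequences $(\nu_j)$ begin $1,2,3,2,1$ and $1,2,3,2,3$. For the octahedron they
begin $2,3,4$ and $2,3,2$.

For $k\ge3$ we choose $b_k$ inductively as one of the two integers nearest to
$w_k$. Suppose that $|w_k|>36$; this holds for $k=3$, and we verify it for the
next index below. Then $w_k$ is not an integer. Otherwise the choice $b_k=w_k$
would make a truncated solution rational, whereas $\delta$ is irrational.

Let $\nu$ be the last value of $\nu_j$ determined so far in the expansion to
which $b_k$ belongs. The two candidates for $b_k$ have opposite parity. So by
\eqref{eq:wind}, one makes the next value $\nu^*=\nu+1$ and the other makes
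$\nu^*=\nu-1$. Their two values of $|\alpha_k|$ add up to $1$, and
\[
\sin((\nu+1)\phi)+\sin((\nu-1)\phi)=\lambda\sin(\nu\phi).
\]
Hence at least one candidate satisfies
\begin{equation}\label{eq:choice}
\lambda|\alpha_k|\le\frac{\sin(\nu^*\phi)}{\sin(\nu\phi)},
\end{equation}
and we choose such a candidate. Because $\alpha_k\ne0$, we have
$\sin(\nu^*\phi)>0$, so balance is preserved.

Within each of the two expansions, the product of the bounds \eqref{eq:choice}
telescopes to at most $1/\sin\phi$. Therefore
$|R_k|\ge|R_3|\sin^4\phi>66$ for $k\ge3$. For $k\ge4$ it follows that
$|\beta_k|=|\alpha_{k-1}R_k/R_{k-1}|\le|R_k|/66$. Together with the table for
$k=3$, this gives $|w_{k+1}|\ge|R_k|-|\beta_k|>65$. So the induction continues,
and the digits have the stated sizes.

For $k\ge3$, the maps $t\mapsto1/(\lambda^2(b_k-t))$ are uniform contractions of
$[-1,1]$ into $[-1/70,1/70]$. Hence the truncated solutions converge, term by
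term, to sequences that satisfy \eqref{eq:cf} and $s_0+s_0'=\delta$. From the
first digits, all terms have absolute value less than $1/2$, and
\begin{equation}\label{eq:small}
\begin{array}{ll}
\text{cube:} & |s_j|,|s_j'|\le1/16\ \ (j\ge2);\\
\text{octahedron:} & |s_1|<1/900,\quad |s_j|\le1/16\ \ (j\ge1),\quad |s_j'|\le1/16\ \ (j\ge0).
\end{array}
\end{equation}
So both sequences are expansions.
\end{proof}

\begin{lemma}\label{lem:simple}
The zigzag curve of each expansion in Lemma~\ref{lem:sum} is simple, lies in the
half-plane $\Im z>-1/10$, and has Hausdorff dimension at most $1.1$. It lies
strictly to the left of its line $\ell$ before $X$, and strictly to the right
after $X$.
\end{lemma}

\begin{proof}
We first show that each curve is clear at the first level covered by
\eqref{eq:small}. For the second curve of the octahedron, this is
Lemma~\ref{lem:clear} with $j=0$.

For the first curve of the octahedron, rescale so that $p_1=\sqrt3$. The chords
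of level $1$ repeat four vectors, which are within $0.002$ of the unit vectors
at angles $60^\circ,0^\circ,-60^\circ,0^\circ$. The third is centered at $X$.
Each chord advances horizontally by more than $0.49$. The next four vertices
after $X$ lie to the right of $\ell$ at distances about $0.45,1.27,1.18,2.0$,
and each further period increases these distances. The pieces are within $0.09$
of their chords, so the curve is clear at level $1$.

For either curve of the cube, rescale so that $p_2=2$. The pieces of level $2$
are then within $0.1$ of their chords. If $s_2$ were $0$, one period of chords
would be the path
\begin{gather*}
(0,0),(1,1),(0,2),(1,3),(0,4),(1,5),(2,4),(3,5),(4,4),(5,5),\\
(6,4),(5,3),(6,2),(5,1),(6,0),(7,1),(8,0),(9,1),(10,0),
\end{gather*}
with $X=(5.5,2.5)$; this is the path drawn in Figure~\ref{fig:net}. Its periodic
extension is self-avoiding in the diagonal square lattice, so nonconsecutive
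edges are at least $\sqrt2$ apart. The true vertices are displaced from the
listed ones by $-2s_2e$, where $e\in\{0,i,1+i,1,2\}$ and $|2s_2|\le1/8$. The true
period is $10-4s_2$. Within two consecutive periods, relative displacements are
thus at most $\sqrt{17}/8<0.52$, and $0.52+0.2<\sqrt2$. Nonconsecutive periods
are horizontally more than $8$ apart. This proves (i).

The listed vertices after $X$ lie more than $0.48$ to the right of $\ell$, the
nearest being $(5,1)$. Since $X$ has $e=1+i/2$, they move relative to $X$ by at
most $\sqrt5/16<0.14$, and $0.14+0.1<0.48$. Every point of a later period is
more than $3.7$ to the right of $X$ and less than $2.9$ above it, and so is to
the right of $\ell$. This proves (ii).

In each case, the same description shows that $\Im z>-1/10$ in the original
scale. By Lemma~\ref{lem:clear}, each curve is clear at all later levels. Any
two distinct parameter values belong to nonconsecutive pieces at some level, so
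the curve is simple. Any parameter value after that of $X$ belongs to a piece
after $C_j$ for some $j$, so its point is to the right of $\ell$. Symmetry about
$X$ gives the claim for earlier points.

Finally, for large $j$ we have $m=|a_j|\ge65$. Passing to level $j$ multiplies
the number of pieces by at most $2m+1$, while $p_{j-1}/p_j\ge\sqrt2(m-1)$. The
dimension bound follows from $2m+1\le(\sqrt2(m-1))^{1.1}$.
\end{proof}

\section{Common Nets}

We now assemble the net from the two curves.

\begin{theorem}\label{thm:main}
Let $P$ be the cube or the regular octahedron. Then $P$ and the regular
tetrahedron of the same surface area have a common net. Its boundary consists of
two segments and two centrally symmetric arcs of Hausdorff dimension at most
$1.1$.
\end{theorem}

\begin{proof}
Let $\Gamma,\Gamma'$ be the curves of Lemma~\ref{lem:simple}, with centers $X,X'$
as in \eqref{eq:X}. Take $\Gamma+e^{i\kappa}$ as the upper rim and $-\Gamma'$ as
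the lower rim. They are disjoint, because $\sin\kappa>1/5$. Put
$x=X+e^{i\kappa}$ and $x'=-X'$. Since $s_0+s_0'=\delta$, equations \eqref{eq:v}
and \eqref{eq:X} give $x-x'=v$.

Let $L$ be the line through $x$ and $x'$, and let $W$ be the strip between $L$
and $L+n$. By Lemma~\ref{lem:simple} and periodicity, each rim meets each of
these two lines exactly once. So the rims meet $W$ in disjoint simple arcs: $B$
from $x$ to $x+n$, and $B'$ from $x'$ to $x'+n$. Let $D$ be the closed disk in
$W$ between them.

\medskip\noindent\emph{Folding the tetrahedron.}
The arcs $B$ and $B'$ are symmetric about $c=x+n/2$ and $c'=x'+n/2$, which lie
on the midline of $W$. Let $G$ be the group generated by half-turns about the
points of the triangular lattice $c+v\Z[e^{i\pi/3}]$. The quotient $\C/G$ is the
surface of the regular tetrahedron with edge length $|v|$; compare
\cite{Akiyama}. By \eqref{eq:v}, the width of $W$ is
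$n\Im v/|v|=\sqrt3\,|v|$. So the midline and the two sides of $W$ are three
consecutive rows of the lattice. Hence the images of $W$ under $G$ tile the
plane, and the stabilizer of $W$ is generated by the half-turns about $c$ and
$c'$.

The half-turn about $c$ preserves $B$ and exchanges its two sides in $W$, and
likewise for $c'$ and $B'$. So the images of $D$ under the stabilizer follow one
another along $W$ and tile it. Therefore $D$ is a fundamental domain for $G$. In
the quotient, the two straight sides of $D$ cover one edge of the tetrahedron.
The arcs $B$ and $B'$ each fold in half, and join the other two vertices to that
edge. These cuts form a tree, so $D$ is a net of the tetrahedron. Since
$\partial D$ has measure zero,
$\operatorname{area}(D)=\sqrt3\,|v|^2=\operatorname{area}(P)$.

\medskip\noindent\emph{Folding $P$.}
Glue the straight sides of $D$ by the translation by $n$. This gives the annulus
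between the two rims in $\C/n\Z$. By Lemma~\ref{lem:curve}, the two half-periods
of $\Gamma$ at an integer $k$, read outward from $k$, are $k+\zeta H$ and
\[
k-\zeta^{-1}H=k+e^{i\kappa}\zeta H .
\]
So they are matched by the rotation by $\kappa$ about $k$. Glue all the
corresponding pairs of arcs on both rims. Each rim closes up into a star with
$n$ legs, and we obtain a sphere $P^*$. The image of $\partial D$ is a tree,
made of the two stars and a segment joining them.

The gluing maps preserve the orientation of the plane and reverse the direction
of the boundary. So at an interior point of a leg, the two glued one-sided
neighborhoods lie on opposite sides of a simple arc. By the Schoenflies theorem,
they form a planar neighborhood. Thus $P^*$ is flat except possibly at the $2n$
leaves and the two centers of the stars.

Each such point $w$ is a cone point. To see this, take a small closed disk $U$
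around $w$. The planar distance $r$ to the nearby preimage of $w$ is respected by
the gluings, so it is a continuous function on $U$ that vanishes only at $w$.
Develop $U\setminus\{w\}$ into the plane so that $r$ becomes the distance to $0$.
For $\varepsilon<\min_{\partial U}r$, compactness lets us lift every path in the
punctured disk of radius $\varepsilon$. Hence each component of
$\{0<r<\varepsilon\}$ is a punctured Euclidean cone, whose angle is finite by
compactness. There is only one component, because $w$ has arbitrarily small
connected punctured neighborhoods.

The annulus lies below the upper rim. So a counterclockwise loop around an upper
leaf runs from a point on the copy of $e^{i\kappa}\zeta H$ to its partner on the
copy of $\zeta H$. The cone angle is therefore congruent to $-\kappa$ modulo
$2\pi$, and the curvature is at most $\kappa$. The lower leaves are the same
after a half-turn. Around the center of a star, the rotations add up to
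$n\kappa=2\pi$. So the angle there is a positive multiple of $2\pi$, and the
curvature is at most $0$. By the Gauss--Bonnet theorem, the total curvature is
$4\pi=2n\kappa$. Hence every leaf has curvature exactly $\kappa$, and the
centers are flat.

Finally, tile the plane by unit squares (for the cube) or unit equilateral
triangles (for the octahedron) with vertex set $\Z+e^{i\kappa}\Z$. All gluing
maps preserve this tiling, and the leaves are at its vertices. So $P^*$ inherits
an edge-to-edge tiling. By area, it has six squares or eight triangles. By
Euler's formula it has $2n$ vertices, which must be the leaves. So three
squares, or four triangles, meet at every vertex. Replace the tiles by regular
spherical ones with angles $2\pi/3$, or $\pi/2$. The result is a simply
connected closed surface of constant curvature $1$, hence the round sphere with
its regular tiling. So the tiles are glued as the faces of $P$ are, and $P^*$ is
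isometric to $P$.
\end{proof}

\section{Polygonal Common Nets}\label{sec:polygon}

Our last result shows that, for the octahedron, the net of
Theorem~\ref{thm:main} cannot be replaced by a polygon. We compute the area of
the net in two ways after applying a discontinuous linear map, a device that
goes back to Dehn \cite{Dehn}. Demaine and Kamata \cite{DK} also compare two
expressions for the area, using field embeddings. Their argument needs the two
gluings to have finite orbits on the nodes of the cut trees. We allow infinite
orbits, and show that their whole effect on the area is carried by a single
torus.

\begin{theorem}\label{thm:polygon}
Let $P$ be a regular tetrahedron, a cube, or a regular dodecahedron, and let $Q$
be a regular octahedron. Then no polygon is a net of both $P$ and $Q$.
\end{theorem}

\begin{proof}
Let $N=6$, $12$, or $30$, respectively. Let $\mu$ be the group of $N$th roots of
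unity, and let $K=\Q(\mu)$. For unit edge length, the surface areas are
$A_P=\sqrt3$, $6$, or $15\cot(\pi/5)$, and $A_Q=2\sqrt3$. We claim that
\begin{equation}\label{eq:norm}
x,y\in K\ \text{ and }\ A_P|x|^2=A_Q|y|^2\quad\Longrightarrow\quad x=y=0 .
\end{equation}
For the tetrahedron, this holds because $2$ is inert in $\Q(\sqrt{-3})$, and so
is not a norm. In the other two cases, $K$ has an automorphism that negates
$i\sqrt3$ and fixes $i$, respectively $i\cot(\pi/5)\in\Q(e^{2\pi i/5})$. It
negates $A_P/A_Q$. But it commutes with complex conjugation, so it keeps
$|x|^2$ and $|y|^2$ nonnegative. This proves \eqref{eq:norm}.

Suppose that the polygon $D$ is a common net. Orient $P$ and $Q$ so that both
foldings preserve orientation. Let $e_P,e_Q\in\C$ be the vectors of an edge of
$P$ and an edge of $Q$, developed into the plane of $D$. All developed edge
vectors of $P$ lie in $e_P\mu$, those of $Q$ lie in $e_Q\mu$, and every gluing
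map has its rotation part in $\mu$. Choose a finite set $\Pi_P\subset\partial D$
that contains the corners of $D$ and the preimages of the vertices of $P$, and
that divides $\partial D$ into segments glued in pairs to form $P$. Choose
$\Pi_Q$ likewise.

\medskip\noindent\emph{Two areas.}
Let $h\colon\C\to K$ be any $K$-linear map. For a cyclic sequence of points, let
$S(z_1,\dots,z_k)$ be the signed area of the closed polygon
$h(z_1),\dots,h(z_k)$. It is invariant under the maps $z\mapsto\rho z+w$ with
$\rho\in\mu$, and it changes sign when the sequence is reversed. Inserting
points along a side can change $S$, because $h$ need not preserve collinearity.
However, if corresponding points are inserted in two glued segments, then the
two changes cancel.

Subdivide $P$ into triangles, compatibly with its faces, the cut tree, and the
image of $\Pi_P$. Add up $S$ over the developed triangles. Assembling them into
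$D$ shows that the sum is $S(\Pi_P)$. Assembling them into faces shows that it
is the sum of $S$ over the faces of $P$. By $K$-linearity, $h$ takes the corners
of each face to those of a regular polygon with edge length $|h(e_P)|$. Hence
$S(\Pi_P)=A_P|h(e_P)|^2$, and similarly for $Q$.

For a side $I$ of $D$, let $Z_I$ be the cycle that runs forward along $I$ through
the points of $\Pi_P$ and returns through the points of $\Pi_Q$. Then
\begin{equation}\label{eq:diff}
A_P|h(e_P)|^2-A_Q|h(e_Q)|^2=\sum_I S(Z_I).
\end{equation}

\medskip\noindent\emph{A sphere containing both cut trees.}
Take $\partial D\times[0,1]$, and glue its lower boundary as in $P$ and its upper
boundary as in $Q$. Each half becomes a neighborhood of a cut tree, which is a
disk. So the result is a sphere $\Sigma$. Call the glued segments \emph{seams}.

Assign to each loop in $\Sigma$ that avoids the endpoints of the seams a
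\emph{rotation}, namely the product of the rotation parts of the gluings that it
crosses. Suppose that a simple loop bounds a disk in which the vertices of $P$
have total curvature $\theta$. Its rotation is then $e^{\pm i\theta}$ times a
cube root of unity, the latter contributed by the vertices of $Q$. The order of
$e^{i\theta}$ divides $2$, $4$, or $10$, so it is prime to $3$. Therefore
\begin{equation}\label{eq:pi}
\text{if the rotation is $-1$, then $e^{i\theta}=-1$, and so $\theta\ge\pi$.}
\end{equation}

Next, regard each $Z_I$ as the boundary of an abstract disk, and glue these disks
along the paired segments. We get a collection of closed oriented surfaces. If
$M$ is one of them, then $M$ minus its vertices is homeomorphic to an open set
$M^\circ\subset\Sigma$, the union of the corresponding open rectangles
$\operatorname{int}(I)\times(0,1)$ and open seams. So each $M$ is a sphere, and
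the sets $M^\circ$ are pairwise disjoint.

The rotation of a loop in $M^\circ$ takes a side of $D$ to a parallel segment,
so it is $\pm1$. Call a vertex of $M$ \emph{odd} if a small loop around it has
rotation $-1$. Each $M$ has an even number of odd vertices. The small loops
around the vertices of $M$ bound disjoint disks in $\Sigma$, which we call the
\emph{holes} of $M$. Together they cover $\Sigma\setminus M^\circ$. The total
curvature of $P$ is $4\pi$, so by \eqref{eq:pi} each $M$ has at most four odd
vertices.

Moreover, at most one $M$ has four. Suppose that $M_1$ and $M_2$ both do. Being
connected, $M_2^\circ$ lies in one hole of $M_1$. The complement of that hole is
connected and misses $M_2^\circ$, so it lies in one hole of $M_2$. The remaining
holes of $M_1$ and $M_2$ are then pairwise disjoint, and at least six of them are
odd. By \eqref{eq:pi}, this requires curvature $6\pi$, which is impossible.

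\medskip\noindent\emph{One torus.}
Fix $M$. Each of its cycles $Z_I$ can be made parallel to one fixed side of $D$
by a rotation $\rho_I\in\mu$, unique up to sign. Take both copies $\pm\rho_IZ_I$
of every cycle, and glue each segment to the copy of its partner that matches it
by a translation. This gives a double cover of $M$, branched exactly at the odd
vertices. Let $\widehat M$ be the disjoint union of these covers over all $M$.
By the Riemann--Hurwitz formula, $\widehat M$ consists of spheres and at most one
torus.

The edge vectors form a complex-valued $1$-cocycle $\eta$ on $\widehat M$. Up to
a coboundary, we can write $\eta=\omega_1\xi_1+\omega_2\xi_2$, where $\xi_1,\xi_2$
are integer cocycles and $\omega_1,\omega_2\in\C$. (If there is no torus, take
$\omega_1=\omega_2=0$.) These data do not depend on $h$.

Any complex cocycle assigns a closed polygon to each face of $\widehat M$. Let
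$\Phi$ be the sum of the signed areas of these polygons, so that
$\Phi(h\circ\eta)=2\sum_IS(Z_I)$. Adding a coboundary does not change $\Phi$.
Indeed, moving a vertex by $w$ changes the area at each incident corner by
$\frac12\Im(\bar w(z-z'))$, where $z,z'$ are the two outgoing edge vectors there,
and these terms cancel around the vertex.

Now suppose that $h(\omega_1)=0$. Then $h\circ\eta$ is cohomologous to
$h(\omega_2)\xi_2$, whose polygons each lie in a line. So $\Phi(h\circ\eta)=0$.
By \eqref{eq:diff} and \eqref{eq:norm}, it follows that $h(e_P)=h(e_Q)=0$. This
holds for every $K$-linear $h$ that vanishes at $\omega_1$, so $e_P$ and $e_Q$
both lie in $K\omega_1$. Thus $e_P/e_Q\in K$. But the two solids have equal
area, so $A_P|e_P/e_Q|^2=A_Q$, contradicting \eqref{eq:norm}.
\end{proof}

The octahedron enters this proof through \eqref{eq:pi}: its vertices cannot help
to produce a half-turn. For the cube and the tetrahedron, both solids can
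produce half-turns, so $\widehat M$ may have larger genus. The polygonal question
remains open for that pair, and for the six other pairs of Platonic solids not
covered by Theorem~\ref{thm:polygon}.

\end{document}
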